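\documentclass[11pt]{amsart}

\usepackage{parskip}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,amsfonts,stmaryrd}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand\A{\mathcal{A}}
\newcommand\CC{\mathcal{C}}
\newcommand\BC{\mathbf{C}}
\newcommand\CE{\mathcal{E}}
\renewcommand\H{\mathcal{H}}
\newcommand\FL{\mathfrak{L}}
\newcommand\CN{\mathcal{N}}
\newcommand\CZ{\mathcal{Z}}
\newcommand\R{\mathbb{R}}
\renewcommand\S{\mathcal{S}}
\newcommand\Z{\mathbb{Z}}
\newcommand\w{\omega}
\newcommand\be{\mathbf{e}}
\newcommand\bd{\mathbf{d}}
\newcommand\bn{\mathbf{n}}
\newcommand\bw{\mathbf{w}}
\newcommand\bv{\mathbf{v}}
\newcommand\sing{\textnormal{sing}}
\newcommand\reg{\textnormal{reg}}
\newcommand\spt{\textnormal{spt}}
\newcommand\dist{\textnormal{dist}}
\newcommand\diam{\textnormal{diam}}
\newcommand\Lip{\textnormal{Lip}}
\newcommand\ext{\mathrm{d}}
\newcommand\del{\partial}
\newcommand{\res}{\mathbin{\llcorner}}
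\renewcommand{\div}{\textnormal{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stable Varifolds near Classical Cones of Density $Q+1/2$]{A Direct Proof of the Structure Theorem for Stable Codimension One Integral Varifolds near Classical Cones of Density $Q+1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Minter's multi-valued $C^{1,\alpha}$ regularity theorem for stable codimension one stationary integral varifolds which have no classical singularities of density $<Q$ and lie close to a stationary cone made of $2Q+1$ half-hyperplanes. The earlier proof passes through a hierarchy of blow-ups and a boundary regularity theory for multi-valued functions. We instead deduce decay of the mass ratios directly from three first variation identities. Our excess depends on an axis but not on a cone, so the splitting of a multiple half-hyperplane never has to be tracked.
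\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Result}\label{sec:intro}

After hyperplanes, the simplest tangent cones to a stationary integral $n$-varifold in $\R^{n+1}$ are the \textit{classical cones}, which are integer sums of three or more distinct half-hyperplanes with a common boundary. L.~Simon (\cite{Sim93}) developed a method for proving regularity near such cones in multiplicity one. N.~Wickramasekera (\cite{Wic14}) extended it to higher multiplicity for stable varifolds, in situations where the varifold separates into smooth sheets away from the axis. P.~Minter and Wickramasekera (\cite{MW24}) then studied the class $\S_Q$ of stable varifolds without classical singularities of density $<Q$. They showed that near a hyperplane of multiplicity $Q$ such a varifold is a $Q$-valued graph, which may be branched.

Minter went on to describe the varifolds in $\S_Q$ near a classical cone of density $Q+1/2$, first for $Q=2$ (\cite{Min21a}) and then for every $Q$ (\cite{Min22}). Here a half-hyperplane may have multiplicity $Q$, so the sheets need not separate, and linearising about the cone produces multi-valued functions on a half-space. To prove that these are regular up to the boundary, Minter argues by induction on the number of half-hyperplanes of multiplicity $Q$. The argument uses coarse, fine and ultra fine blow-ups, a multi-valued Campanato theory (\cite{Min21b}), and a frequency function at boundary points.

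This hierarchy of blow-ups has since been developed further by Minter and Z.~Xiao (\cite{MX26}); see also I.~Fleschler (\cite{Fle24}) for a related problem at the boundary of an area-minimiser. C.~Bellettini (\cite{Bel25}) and G.~Wang and X.~Zhang (\cite{WZ26}) have found PDE methods which avoid blow-ups, but these require the non-immersed set to have vanishing $2$-capacity, whereas here it has dimension $n-1$. It is also now known that the density $Q$ branch set has dimension at most $n-2$ (\cite{KMW26}). That bound would shorten the treatment of density gaps in \cite{Min22}, and we shall not need it.

In this paper we prove the theorem of \cite{Min22} without the induction, the hierarchy of blow-ups, or any boundary regularity theory for multi-valued functions. Beyond standard geometric measure theory, we quote only the results of \cite{Wic14, MW24} about points of density at most $Q$ (Theorems \ref{thm:flat} and \ref{thm:classical} below), which are also the starting point of \cite{Min22}. No result of \cite{Min21a, Min21b, Min22} is used.

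Fix integers $n\geq 2$ and $Q\geq 2$. Write $B_\rho(X)$ for an open ball, and $B_\rho=B_\rho(0)$. A point is a \textit{classical singularity} of a varifold if, near it, the support consists of three or more embedded $C^{1,\beta}$ hypersurfaces-with-boundary, for some $\beta>0$, which meet exactly along a common boundary through the point, at least two of them transversely.

{\bf Definition:} For $U\subset\R^{n+1}$ open, $\S_Q(U)$ is the class of integral $n$-varifolds $V$ in $U$ such that:
\begin{enumerate}
\item[$(\S1)$] $V$ is stationary in $U$;
\item[$(\S2)$] $\int_{\reg(V)}|A|^2\zeta^2\,\ext\H^n\leq\int_{\reg(V)}|\nabla\zeta|^2\,\ext\H^n$ for all $\zeta\in C^1_c(\reg(V)\cap B)$, whenever $B\subset U$ is an open ball in which $\sing(V)$ has Hausdorff dimension at most $n-7$ (is empty, if $n\leq 6$); here $\reg(V)$ is the smoothly embedded part of $\spt\|V\|$, $A$ is its second fundamental form, and $\sing(V)$ is the rest of $\spt\|V\|\cap U$;
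\item[$(\S3)$] $V$ has no classical singularity of density $<Q$.
\end{enumerate}

Use coordinates $X=(x,y)\in\R^2\times\R^{n-1}$, and put $r=|x|$ and $L_0=\{r=0\}$. Let $\BC=\sum_{i=1}^Nq_i|H_i|$ be a stationary classical cone with $\sum_iq_i=2Q+1$, where $H_i=\{(t\bw_i,y):t>0\}$ for distinct unit vectors $\bw_i\in\R^2$. Let $\bn_i$ be the rotation of $\bw_i$ through $\pi/2$, and let $\tilde H_i$ be the hyperplane containing $H_i$. Let $N(H_i)$ be the wedge on which the angle between $x$ and $\bw_i$ is less than half the smallest angle between two of $\bw_1,\dotsc,\bw_N$. The notation for multi-valued functions used below is explained in Section \ref{sec:notation}.

\begin{thmx}[\cite{Min22}]\label{thm:A}
There are constants $\alpha=\alpha(n,Q)\in(0,1)$, $C=C(n)$ and $\epsilon=\epsilon(\BC,n)>0$ with the following property. Suppose that $V\in\S_Q(B_2)$ satisfies $\|V\|(B_1)\leq(Q+1)\w_n$,
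$$E^2:=\int_{B_1}\dist^2(X,\spt\|\BC\|)\ \ext\|V\|<\epsilon,$$
and, for each $i$,
$$\|V\|\big(B_{1/2}\cap\{r\geq 1/8\}\cap N(H_i)\big)\geq(q_i-1/4)\,\H^n\big(B_{1/2}\cap\{r\geq1/8\}\cap H_i\big).$$
Then there is $\gamma\in C^{1,\alpha}(\overline{B^{n-1}_{1/2}};\R^2)$ with $|\gamma|<1/16$, and there are functions $u_i:\Omega_i\to\A_{q_i}(\tilde H_i^\perp)$ on the domains $\Omega_i=\{(t\bw_i,y)\in B_{1/2}:t>\gamma(y)\cdot\bw_i\}$, such that:
\begin{enumerate}
\item[(i)] $u_i\in GC^{1,\alpha}(\overline\Omega_i)$, $|u_i|_{1,\alpha;\overline\Omega_i}\leq CE$, and $\bv(u_i)$ is stationary in the cylinder over $\Omega_i$;
\item[(ii)] $u_i=q_i\llbracket(\gamma(y)\cdot\bn_i)\bn_i\rrbracket$ on $\Gamma_i:=\del\Omega_i\cap B_{1/2}$, so that all the graphs are attached along the graph of $\gamma$;
\item[(iii)] $V\res B_{1/2}=\sum_{i=1}^N\bv(u_i)\res B_{1/2}$;
\item[(iv)] in $B_{1/2}$, both $\{\Theta_V\geq Q+1/2\}$ and $\{\Theta_V=Q+1/2\}$ coincide with the graph $\{(\gamma(y),y)\}$, which is a connected $C^{1,\alpha}$ submanifold of dimension $n-1$.
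\end{enumerate}
Moreover, the tangent cone to $V$ at each point of $B_{1/2}$ is unique.
\end{thmx}

\textbf{Remark:} The functions called $\gamma_i$ and $b_i$ in \cite{Min22} are the components of $\gamma$ along $\bw_i$ and $\bn_i$. We do not need the hypothesis $\Theta_V(0)\geq Q+1/2$ made there. Some upper bound on the mass is necessary, as $V=2\BC$ shows. In \cite{Min22} such a bound appears in the set-up of the proof (Definition 3.3 there) rather than in the statement.\hfill$\blacktriangle$

\subsection{Overview of Paper}

Let $K$ be the Killing field of rotations about an axis. It is normal to every half-hyperplane bounded by that axis. The integral of $|K^\top|^2$, where $K^\top$ is the part of $K$ tangent to $V$, therefore measures the distance of $V$ from all classical cones with that axis at once. This is our excess. The quantity which we show to decay is the mass ratio minus $Q+1/2$, at points of $\Sigma=\{\Theta_V\geq Q+1/2\}$.

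Sections \ref{sec:prelim} and \ref{sec:books} record what \cite{MW24} gives away from the axis. In Section \ref{sec:gaps} we show that $\Sigma$ has no gaps. Section \ref{sec:variation} contains three first variation estimates. The first bounds the mass ratio by the excess. The second is a mean value identity, which forces $\Sigma$ to become flatter at smaller scales. The third comes from rotating each half-hyperplane about the axis at its own speed, and it improves the excess whenever $\Sigma$ is very flat and the mass ratio is nearly constant across one scale. These are combined in Section \ref{sec:decay}, and the graphs are constructed in Section \ref{sec:proof}. This proves Theorem \ref{thm:A} with $C=C(n,Q)$. The Appendix, which contains the only blow-up of graph functions in the paper, serves only to remove the dependence of $C$ on $Q$.

Several ingredients are borrowed. The vector field and the covering argument in Lemma \ref{lemma:mass}, the estimate near the axis in Lemma \ref{lemma:tube}, and the bound on $\xi$ in Theorem \ref{thm:decay} adapt arguments of Simon (\cite[Sections 2 and 3]{Sim93}) to our excess. Parity is used to exclude density gaps in \cite{Sim93, Min21a, Min22}; we express it through the mod $2$ chain of a varifold, as in \cite{Whi09}. Controlling tilt by the mass ratios at several points, and selecting a scale at which the mass ratio is nearly constant, are familiar from \cite{CN13, NV20}. The latter device takes the place of the reverse Hardt--Simon inequality in \cite{Wic14, Min21a}. Lemma \ref{lemma:mean} is a variant of the classical mean value formula for stationary varifolds. What we believe to be new is the use of the excess $\int|K^\top|^2$, together with Lemmas \ref{lemma:mean} and \ref{lemma:twist}, in place of the analysis of the linearised problem.

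\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation and Definitions}\label{sec:notation}

We refer to \cite{Sim83} for the standard theory of varifolds. Put $m=2Q+1$. Constants $c,C>0$ depend only on $n$ and $Q$ unless we indicate otherwise. Closeness of varifolds always refers to the varifold topology, which is metrisable. Recall that when stationary integral varifolds converge, their supports converge locally in Hausdorff distance and their densities are upper semi-continuous.

Write $R=|X|$ and $x=r\bw(\theta)$, where $\bw(\theta)=(\cos\theta,\sin\theta)$. Let $\Pi(X)=(r,y)\in\R^n$ and $H=\{(r,y):r>0\}$. An \textit{axis} is an $(n-1)$-dimensional affine subspace. For a stationary integral varifold $V$ we write $\mu=\|V\|$, and $\nu=(\nu_x,\nu_y)$ for the unit normal, which is defined $\mu$-a.e.\ up to a sign that will not matter. The rotation field about $L_0$ is $K(X)=(-x^2,x^1,0)=r^2D\theta$, and
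\begin{equation}\label{E:K}
|K^\top|^2=r^2-(K\cdot\nu)^2=(x\cdot\nu_x)^2+r^2|\nu_y|^2.
\end{equation}
On a graph $\{\theta=f(r,y)\}$ this equals $r^4|Df|^2/(1+r^2|Df|^2)$. The Jacobian of $\Pi$ on $V$ is $J=|K\cdot\nu|/r$. By the area formula, $\Pi$ pushes $J\mu$ forward to the measure on $H$ with density $\CN(p)=\sum_{\Pi(X)=p}\Theta_V(X)$.

Let $V_{Z,\rho}$ be the image of $V$ under $X\mapsto(X-Z)/\rho$, and set
$$\Sigma=\{\Theta_V\geq m/2\},\qquad\be(Z,\rho)=\frac{\mu(B_\rho(Z))}{\w_n\rho^n}-\frac m2.$$
We add a subscript when the varifold needs to be specified. The set $\Sigma$ is relatively closed. The monotonicity formula reads
\begin{equation}\label{E:mono}
\int_{B_\rho(Z)\setminus B_s(Z)}\frac{((X-Z)\cdot\nu)^2}{|X-Z|^{n+2}}\ \ext\mu=\w_n\big(\be(Z,\rho)-\be(Z,s)\big).
\end{equation}
So $\be(Z,\cdot)$ is non-decreasing. For $Z\in\Sigma$ it is also non-negative, and
\begin{equation}\label{E:radial}
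\int_{B_\rho(Z)}((X-Z)\cdot\nu)^2\ \ext\mu\leq\w_n\rho^{n+2}\,\be(Z,\rho).
\end{equation}

We identify a function $u=\sum_j\llbracket u^j\rrbracket:\Omega\to\A_q(\R)$, whose values are unordered $q$-tuples, with the vector of its ordered values $u^1\leq\cdots\leq u^q$. For Lipschitz $u$, the varifold $\bv(u)$ is the sum of the graphs of the $u^j$. Let $\sing(u)$ be the set of points near which $u$ is not $C^1$. Let $\CC_u\subset\sing(u)$ be the set where all the $u^j$ agree and the graph has a $C^1$ classical singularity.

Following \cite{MW24}, we write $u\in GC^{1,\alpha}(\Omega)$ if the following local conditions hold: $u$ is differentiable at each point of $\Omega\setminus\CC_u$; $Du$ is $C^{0,\alpha}$ on compact subsets of $\Omega\setminus\CC_u$; the classical singularities over $\CC_u$ are $C^{1,\alpha}$; and, locally in $\Omega$, $u$ is $C^{1,\alpha}$ up to the boundary of each open ball disjoint from $\sing(u)$. Since $Du$ may jump across $\CC_u$, the norm in Theorem \ref{thm:A} cannot be the usual one, and we make it explicit.

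\begin{defn}\label{defn:norm}
Let $u\in GC^{1,\alpha}(\Omega)$ be Lipschitz, and differentiable at each point of a possibly empty $C^1$ portion $\Gamma$ of $\del\Omega$. For $z\in\sing(u)$, let $\varphi_z(p)=\lim_{t\downarrow0}(u(z+tp)-u(z))/t$, and let $\del u(z)$ be the set of at most $2q$ slopes of the components of this piecewise linear function. For $z\in\Gamma$, let $\varphi_z=Du(z)$. Define $[u]_{1,\alpha}$ to be the least $\Lambda$ such that:
\begin{enumerate}
\item[(H1)] the oscillation of $Du$ on each connected set $S\subset(\Omega\cup\Gamma)\setminus\CC_u$ is at most $\Lambda(\diam\,S)^\alpha$;
\item[(H2)] $|u(p)-u(z)-\varphi_z(p-z)|\leq\Lambda|p-z|^{1+\alpha}$ for $p\in\Omega$ and $z\in\sing(u)\cup\Gamma$;
\item[(H3)] for $p\in\Omega\setminus\CC_u$, we have $\max_j\dist(Du^j(p),\del u(z))\leq\Lambda|p-z|^\alpha$ if $z\in\sing(u)$, and $|Du(p)-Du(z)|\leq\Lambda|p-z|^\alpha$ if $z\in\Gamma$.
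\end{enumerate}
Set $|u|_{1,\alpha;\overline\Omega}=\sup|u|+\sup|Du|+[u]_{1,\alpha}$, and write $u\in GC^{1,\alpha}(\overline\Omega)$ if this is finite.
\end{defn}

In Theorem \ref{thm:A} we take $\Gamma=\Gamma_i$. The spherical part of $\del\Omega_i$ needs no attention, as we prove the theorem in a larger ball. When $\sing(u_i)=\emptyset$, this norm is equivalent to the usual $C^{1,\alpha}$ norm.

\subsection{Known Regularity Results for the Class $\S_Q$}

We state the first result after a harmless translation and rescaling.

\begin{theorem}[{\cite[Theorems A and B]{MW24}; \cite[Theorem 3.3]{Wic14}}]\label{thm:flat}
There is $\alpha_0=\alpha_0(n,Q)\in(0,1)$ such that the following holds. Let $1\leq q\leq Q$, let $P$ be a hyperplane through $0$, and let $V\in\S_Q(B_3)$ be sufficiently close to $q|P|$, depending on $n$ and $Q$. Put $\hat E^2=\int_{B_3}\dist^2(X,P)\,\ext\mu$. Then the part of $V\res B_1$ over $P\cap B_{1/2}$ has density at most $q$, and equals $\bv(u)$ for a $q$-valued $u\in GC^{1,\alpha_0}(P\cap B_{1/2})$ with $\sup|u|+\Lip(u)\leq C\hat E$.

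Off $\sing(u)$, which is empty if $q<Q$, each $u^j$ solves the minimal surface equation. Over each $z\in\sing(u)$ the graph has a single point $Y_z$, with density $Q$ and a unique tangent cone $\BC_z$. For $z,z'\in\sing(u)\cap B_{1/4}$ and $\rho\leq1/4$,
\begin{align}
\int_{\{X\text{ over }B_\rho(z)\}}\dist^2(X-Y_z,\spt\|\BC_z\|)\ \ext\|\bv(u)\|&\leq C\hat E^2\rho^{n+2+2\alpha_0},\label{E:MW1}\\
\dist_\H\big(\spt\|\BC_z\|\cap B_1,\ \spt\|\BC_{z'}\|\cap B_1\big)&\leq C\hat E|z-z'|^{\alpha_0}.\label{E:MW2}
\end{align}
\end{theorem}

\begin{theorem}[{\cite[Theorem C]{MW24}; \cite[Section 16]{Wic14}}]\label{thm:classical}
Suppose that $V\in\S_Q(U)$ has a classical tangent cone at $X$, and that $\Theta_V(X)\leq Q$. Then, near $X$, $V$ is a sum of exactly $2Q$ (not necessarily distinct) $C^1$ hypersurfaces-with-boundary having a common boundary.
\end{theorem}

Here the cited theorem, applied with the half-integer $\Theta_V(X)$ in place of $Q$, gives this description with $2\Theta_V(X)$ hypersurfaces and shows that $X$ is a classical singularity. Then $(\S3)$ forces $\Theta_V(X)=Q$.

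The next lemma only translates \eqref{E:MW1} and \eqref{E:MW2} into the language of Definition \ref{defn:norm}. It plays no part in the decay argument.

\begin{lemma}\label{lemma:pointwise}
In Theorem \ref{thm:flat}, $[u]_{1,\alpha_1}\leq C\hat E$ on $P\cap B_{1/8}$, for some $\alpha_1=\alpha_1(n,Q)\in(0,\alpha_0]$.
\end{lemma}

\begin{proof}
We use two elementary facts.
\begin{enumerate}
\item[(a)] A connected set lying within distance $h$ of a set of $k$ points has diameter at most $2kh$.
\item[(b)] If affine functions $\ell_1,\dotsc,\ell_k$ satisfy $\min_l|\ell_l|\leq h\rho$ on a ball of radius $\rho$, then $\min_l|D\ell_l|\leq C(n)kh$. (Compare the volume of the ball with the volumes of the slabs covering it.)
\end{enumerate}
By the Lipschitz bound, only small distances need be considered. Put $\beta=\alpha_0/(n+2)$. Given $z\in\sing(u)\cap B_{1/4}$, let $\ell_l$ be the affine functions whose graphs pass through $Y_z$ with slopes in $\del u(z)$. The function $\min_l|u^j-\ell_l|$ is $C\hat E$-Lipschitz, so \eqref{E:MW1} gives
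\begin{equation}\label{E:sup}
\min_l|u^j(p)-\ell_l(p)|\leq C\hat E|p-z|^{1+2\beta}.
\end{equation}
Applying (a) to $\{(u^j(z+t(p-z))-u^j(z))/t:0<t\leq1\}$ gives (H2).

Next let $p\notin\sing(u)$, let $z$ be a nearest singular point, and put $d=|p-z|$. Interior estimates give $|D^2u^j|\leq C\hat E/d$ on $B_{d/2}(p)$. On the ball of radius $d^{1+\beta}/2$ about $p$, \eqref{E:sup} therefore also holds with $u^j$ replaced by its affine Taylor polynomial at $p$. By (b), $\dist(Du^j(p),\del u(z))\leq C\hat Ed^\beta$. This is trivially true, with $z=p$, when $p\in\sing(u)\setminus\CC_u$. Any other singular point $z'$ has $|z-z'|\leq2|p-z'|$, and by \eqref{E:MW2} and (b) each slope in $\del u(z)$ is within $C\hat E|z-z'|^{\alpha_0}$ of $\del u(z')$. This gives (H3) with exponent $\beta$.

Finally let $S$ be as in (H1), with diameter $\rho$. If $S$ is within $\sqrt\rho$ of $\sing(u)$, then (H3) and (a) bound the oscillation of $Du$ by $C\hat E\rho^{\beta/2}$. Otherwise $|D^2u|\leq C\hat E/\sqrt\rho$ on the convex hull of $S$. So we may take $\alpha_1=\beta/2$.
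\end{proof}

\section{Varifolds near Books}\label{sec:books}

A \textit{book with $k$ pages} is a stationary sum of $k\geq0$ half-hyperplanes, not necessarily distinct, bounded by a common axis through $0$. Stationarity means that the $k$ unit conormals sum to zero, so no page has multiplicity greater than $k/2$. The books with at most $m$ pages form a compact set, and their pages have multiplicity at most $Q$.

Let $\FL$ be the compact set of books with exactly $m$ pages. As $m$ is odd, none of these is supported in a hyperplane. By compactness, for a book in $\FL$ with axis $L_0$, the unit normals $\bn_j\in\R^2$ to the pages satisfy
\begin{equation}\label{E:nonflat}
\sum_{j=1}^m(\xi\cdot\bn_j)^2\geq c|\xi|^2\qquad\text{for all }\xi\in\R^2.
\end{equation}

\begin{lemma}\label{lemma:sheets}
Let $\tau\in(0,1/2)$ and $k\leq m$. Suppose that $V\in\S_Q(B_1)$ is sufficiently close, depending on $n,Q,\tau$, to a book with $k$ pages and axis $L_0$. Then in $B_{1-\tau}\cap\{r>\tau\}$ we have $\Theta_V\leq Q$, and $V$ is the sum of $k$ Lipschitz graphs $\{\theta=\theta_j(r,y)\}$ with
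$$\Lip(\theta_j)\leq C_\tau T,\qquad\text{where }T^2=\int_{B_1}|K^\top|^2\ \ext\mu\text{ and }C_\tau=C(n,Q,\tau).$$
\end{lemma}

\begin{proof}
The conclusion refers to the book only through $k$. By compactness we may therefore fix the book and let all constants depend on it. Apply Theorem \ref{thm:flat} in small balls centred on a page of multiplicity $q$. This gives the density bound, and $q$ graphs with small Lipschitz constant. These are also graphs in the variable $\theta$, and once ordered as $\theta_1\leq\cdots\leq\theta_q$ they agree on overlaps.

The estimate is local, so work over a ball $G\subset H$ of small fixed radius. Let $t_j$ be the mean of $\theta_j$ on $G$, and put $s=t_q-t_1$. The Poincar\'e inequality gives $\|\theta_j-t_j\|_{L^2(G)}\leq CT$. Theorem \ref{thm:flat}, applied relative to the hyperplane containing $\{\theta=t_1\}$, then gives $\Lip(\theta_j)\leq C(T+s)$ on a smaller concentric ball $G'$. We are done if $s\leq T$, so assume $s>T$.

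If $V$ has a singular point over $G'$, then $\theta_q-\theta_1$ vanishes there. This function is $Cs$-Lipschitz, so it is at most $s/2$ on a subset of $G'$ of measure at least $c$. Hence $s\leq C\|\theta_q-\theta_1-s\|_{L^2(G)}\leq CT$, and we are again done. If there is no singular point over $G'$, then the $j$th sheet is a smooth minimal graph over $\{\theta=t_j\}$, with small gradient and with $L^2$ norm at most $CT$. Interior estimates now give the bound on a smaller ball.
\end{proof}

\section{Density Gaps}\label{sec:gaps}

\begin{lemma}\label{lemma:gaps}
Suppose that $V\in\S_Q(B_{100})$ is sufficiently close, depending on $n$ and $Q$, to a book in $\FL$ with axis $L_0$. Then for each $\eta\in\R^{n-1}$ with $|\eta|\leq8$ there is a point $(\xi,\eta)\in\Sigma$ with $|\xi|\leq1$.
\end{lemma}

\begin{proof}
If not, then since $\Sigma$ is closed it misses $U=\{r<1,\ |y-\eta|<\rho\}$ for some $\rho\in(0,1)$. Let $S$ be the rectifiable chain mod $2$ obtained by reducing the multiplicity of $V\res U$ (see \cite[4.2.26]{Fed69}).

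Suppose that some tangent cone at $X\in U\cap\spt\|V\|$ is translation invariant in $n-1$ directions. It is then a book with at most $2Q$ pages. By Theorem \ref{thm:flat} or Theorem \ref{thm:classical}, near $X$ the varifold is a sum of Lipschitz graphs, or of an even number of hypersurfaces with a common boundary. In both cases $X\notin\spt\,\del S$. By Almgren's stratification theorem (see \cite{Whi97}), $U\cap\spt\,\del S$ therefore has Hausdorff dimension at most $n-2$.

Now $\Pi_\#S$ is an $n$-dimensional chain mod $2$ in $\R^n$, and its multiplicity on $U'=(-1,1)\times B^{n-1}_\rho(\eta)$ is $\CN$ mod $2$. Since $\Pi(\del U)$ misses $U'$, the support of $\del\Pi_\#S$ meets $U'$ in a relatively closed set of dimension at most $n-2$. Such a set does not disconnect $U'$. By the constancy theorem, the parity of $\CN$ is constant a.e.\ in $U'$. But $\CN=0$ where $r<0$, while Lemma \ref{lemma:sheets} gives $\CN=2Q+1$ a.e.\ where $r>1/2$.
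\end{proof}

By Lemma \ref{lemma:sheets}, these points lie as close to $L_0$ as we wish when $V$ is close enough to the book. We deduce that closeness to $\FL$ persists at all smaller scales. Fix a metric $\bd$ for the varifold topology in $B_{100}$.

\begin{lemma}\label{lemma:persist}
Let $\BC$ be as in Theorem \ref{thm:A}, and let $a,\rho_0,\delta>0$ with $a+100\rho_0<1$. If $V\in\S_Q(B_1)$ is sufficiently close to $\BC$, then $\bd(V_{Z,\rho},\FL)<\delta$ for all $Z\in\Sigma\cap B_a$ and $\rho\in(0,\rho_0]$.
\end{lemma}

\begin{proof}
We may assume that Lemma \ref{lemma:gaps} applies, after a rotation, to varifolds at distance at most $\delta$ from $\FL$. Suppose the claim fails for $V_k\to\BC$ at points $Z_k$. Then $\dist(Z_k,L_0)\to0$, so rescalings about $Z_k$ by factors bounded away from zero converge to $\BC$. By continuity in $\rho$, there are $\rho_k\to0$ such that $W_k=(V_k)_{Z_k,\rho_k}$ has $\bd(W_k,\FL)=\delta$.

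Since $\be_{V_k}(Z_k,\rho_0)\to0$, a subsequence of $(W_k)$ converges to a stationary integral varifold $W$ in $\R^{n+1}$ whose mass ratios about $0$ are at most $m/2$. Also $\Theta_W(0)\geq m/2$. So $W$ is a cone of density $m/2$, and $\Sigma_W$ is the subspace along which $W$ is translation invariant. By Lemma \ref{lemma:gaps} and upper semi-continuity, the projection of $\Sigma_W$ to some axis contains a ball. Thus $\dim\Sigma_W\geq n-1$ and $W\in\FL$, which contradicts $\bd(W,\FL)=\delta$.
\end{proof}

\section{Three First Variation Estimates}\label{sec:variation}

In this section $V\in\S_Q(B_{100})$ and $\bd(V,\FL)<\delta$, where $\delta=\delta(n,Q)$ is small. We do not assume that the nearby book has axis $L_0$. All mass ratios of a book in $\FL$ are at most $m/2$, so by monotonicity
\begin{equation}\label{E:massbound}
\mu(B_\rho(X))\leq(Q+3/4)\w_n\rho^n\qquad\text{for }|X|\leq40,\ \rho\leq40.
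\end{equation}
In particular $\mu(B_{10}\cap\{r<t\})\leq Ct$ for all $t>0$.

\begin{lemma}\label{lemma:mass}
$\displaystyle\be(0,1)\leq C\int_{B_6}|K^\top|^2\ \ext\mu$.
\end{lemma}

\begin{proof}
Let $\phi=\phi(R)$ be smooth and non-increasing, equal to $1$ for $R\leq1$ and to $0$ for $R\geq2$. Put $f=-(\phi^2)'/R\geq0$. Stationarity for the field $\phi^2\,(x,0)$ gives
$$\int\phi^2(1+|\nu_y|^2)\ \ext\mu=\int f\big(r^2-(x\cdot\nu_x)^2-(x\cdot\nu_x)(y\cdot\nu_y)\big)\ \ext\mu.$$
By \eqref{E:K} we have $f|x\cdot\nu_x||y\cdot\nu_y|\leq\phi^2|\nu_y|^2+|\phi'|^2|K^\top|^2$ and $r^2\leq r^2J+|K^\top|^2$. Integration by parts in $r$ gives $\int_Hfr^2=\int_H\phi^2$. Hence
$$\int\phi^2\ \ext\mu-m\int_H\phi^2\leq C\int_{B_2}|K^\top|^2\ \ext\mu+\int_Hfr^2(\CN-m).$$
The left side equals $\int_1^2f(\rho)\,\w_n\rho^{n+1}\be(0,\rho)\,\ext\rho$, which is at least $c\,\be(0,1)$. It remains to bound the last term on the right.

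Call $(\rho,y)\in H\cap B_2$ \textit{good} if $\int_{B_{2\rho}(0,y)}|K^\top|^2\,\ext\mu<\epsilon_1\rho^{n+2}$, and \textit{bad} otherwise. We claim that if $\epsilon_1=\epsilon_1(n,Q)$ is small, then $\CN\leq m$ a.e.\ near each good point. Consider a limit $W$ in $B_1$ of rescalings $V_{(0,y),2\rho}$ at good points, as $\epsilon_1\to0$. It is stationary and integral, and has $K^\top=0$. So $\nabla^W\theta=0$, and the restriction of $W$ to any wedge $\{\theta\in I\}$ is stationary off $L_0$. The lower mass bound from monotonicity then shows that $\theta$ takes only finitely many values on each compact subset of $\spt\|W\|\cap B_1\setminus L_0$. By the constancy theorem and \eqref{E:massbound}, $W$ is a book with at most $m$ pages. The claim now follows from Lemma \ref{lemma:sheets}.

The circle over a bad point $(\rho,y)$ lies in $B_{2\rho}(0,y)$. By the Vitali lemma there are bad points $(\rho_l,y_l)$ such that the balls $B_{2\rho_l}(0,y_l)\subset B_6$ are disjoint and the balls $B_{10\rho_l}(0,y_l)$ cover all these circles. Using \eqref{E:massbound},
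\[\int_Hfr^2(\CN-m)\leq C\sum_l\int_{B_{10\rho_l}(0,y_l)}r^2\ \ext\mu\leq C\sum_l\rho_l^{n+2}\leq C\int_{B_6}|K^\top|^2\ \ext\mu.\qedhere\]
\end{proof}

Fix a smooth radial function $\psi\geq0$, not identically zero, with support in $B_1\setminus\overline B_{1/2}$. The point of the next lemma is that an expression which is linear in $(X-Z)\cdot\nu$ is quadratically small.

\begin{lemma}\label{lemma:mean}
For $Z\in\Sigma\cap B_1$,
$$\left|\int\psi(X-Z)\,((X-Z)\cdot\nu)\,\nu\ \ext\mu\right|\leq C\,\be(Z,1).$$
\end{lemma}

\begin{proof}
Translate $Z$ to $0$. Put $g(R)=R^{-n}\int_R^\infty t^{n-1}\psi(t)\,\ext t$ and $h(R)=\int_R^\infty t(g(t)-\psi(t))\,\ext t$. These vanish for $R\geq1$ and satisfy $ng+Rg'=-\psi$ and $g+h'/R=\psi$. For a unit vector $v$, the field $Y=g(R)(v\cdot X)X+h(R)v$ has tangential divergence
\begin{align*}
\div_VY&=(ng+Rg')\,v\cdot X+(g+h'/R)\,v\cdot X^\top-g'R^{-1}(v\cdot X)(X\cdot\nu)^2\\
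&=-\psi\,(X\cdot\nu)(v\cdot\nu)-g'R^{-1}(v\cdot X)(X\cdot\nu)^2.
\end{align*}
Since $|g'|\leq CR^{-n-1}$, the last term has $L^1(\mu)$ norm at most $C\be(0,1)$, by \eqref{E:mono}. Since $|Y|=o(R^{1-n})$ as $R\to0$, we may cut $Y$ off near the origin and pass to the limit, which gives $\int\div_VY\,\ext\mu=0$.
\end{proof}

For the third estimate, let $F$ be smooth and $2\pi$-periodic, and let $\zeta\in C_c^\infty(B_{10})$ be invariant under rotations about $L_0$. The field $\zeta F(\theta)K$ is Lipschitz, smooth off $L_0$, and of size $O(r)$. As $\mu(L_0)=0$, a cut-off near $L_0$ shows that it may be used in the first variation formula. Since $\div_VK=0$, $D\theta=K/r^2$ and $K\cdot D\zeta=0$, we obtain
\begin{equation}\label{E:twist}
\int\zeta F'(\theta)\frac{|K^\top|^2}{r^2}\ \ext\mu=-\int F(\theta)\,K^\top\cdot D\zeta\ \ext\mu=\int F(\theta)(K\cdot\nu)(\nu\cdot D\zeta)\ \ext\mu.
\end{equation}
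This identity holds for every stationary integral varifold. It shows that the excess cannot concentrate on a small set of angles.

\begin{lemma}\label{lemma:twist}
For each closed set $I\subset\R/2\pi\Z$, of Lebesgue measure $|I|$,
$$\int_{B_6\cap\{\theta\in I\}}|K^\top|^2\ \ext\mu\leq C|I|\left(\int_{B_7}\frac{|K^\top|^2}{r^2}\ \ext\mu+\int_{B_7\setminus B_6}|X\cdot\nu|\ \ext\mu\right).$$
\end{lemma}

\begin{proof}
Let $\chi\geq\mathbf 1_I$ be smooth and periodic, with mean $\bar\chi$. Then $F(\theta)=\int_0^\theta(\chi-\bar\chi)$ is periodic and $|F|\leq2\pi\bar\chi$. Use \eqref{E:twist} with a radial cut-off $\zeta$ which equals $1$ on $B_6$ and is supported in $B_7$. Then $|\nu\cdot D\zeta|\leq C|X\cdot\nu|$, and we get the stated inequality with $\bar\chi$ in place of $|I|$. Now let $\chi$ decrease to $\mathbf 1_I$.
\end{proof}

\section{Decay of the Mass Ratios}\label{sec:decay}

The constant $\delta=\delta(n,Q)$ will be decreased finitely many times in this section. None of the other constants depends on it.

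\begin{defn}
Let $0<\lambda<\delta$. We say that $V\in\S_Q(B_{100})$ is \textit{$\lambda$-admissible} if $\bd(V,\FL)<\delta$, $0\in\Sigma$, and $\be(Z,30)\leq\lambda^2$ for all $Z\in\Sigma\cap B_{10}$.
\end{defn}

For such $V$, writing $Z=X-(X-Z)$ and using \eqref{E:radial} at $0$ and at $Z$ gives
\begin{equation}\label{E:tilt}
\int_{B_7}(Z\cdot\nu)^2\ \ext\mu\leq C\lambda^2\qquad\text{for }Z\in\Sigma\cap B_{10}.
\end{equation}

\begin{lemma}\label{lemma:flat}
There is $c_0=c_0(n,Q)\in(0,1)$ such that, for each $\lambda$-admissible $V$, some axis $L$ through $0$ satisfies
$$\dist(Z,L)\leq C(\lambda|Z|^2+\lambda^2)\qquad\text{for all }Z\in\Sigma\cap B_{c_0}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:gaps}, $\Sigma$ contains $n-1$ points close to an orthonormal basis of the axis of a nearby book. Choose coordinates in which these points span $L_0$. Then $V$ is close to a book in $\FL$ with axis $L_0$, and \eqref{E:tilt} gives $\int_{B_7}|\nu_y|^2\,\ext\mu\leq C\lambda^2$.

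Define a linear map $M:\R^{n+1}\to\R^2$ by
$$MZ=\int\big(\psi\,(Z\cdot\nu)+(D\psi\cdot Z)(X\cdot\nu)\big)\,\nu_x\ \ext\mu,$$
and write $M(\xi,\eta)=M_1\xi+M_2\eta$. Then $|M_2|\leq C\lambda$ and $M_1=\int\psi\,\nu_x\otimes\nu_x\,\ext\mu+O(\lambda)$. So $|M_1^{-1}|\leq C$, by \eqref{E:nonflat}. Thus $L=\ker M$ is an axis, and every $Z=(\xi,\eta)$ satisfies
\begin{equation}\label{E:M}
\dist(Z,L)\leq C|MZ|,\qquad|\xi|\leq C|MZ|+C\lambda|Z|.
\end{equation}
Now let $Z\in\Sigma\cap B_1$. Expanding $\psi(X-Z)=\psi(X)-D\psi(X)\cdot Z+O(|Z|^2)$ and using \eqref{E:radial} for the error, we get
$$\int\psi(X-Z)((X-Z)\cdot\nu)\nu_x\ \ext\mu=\int\psi\,(X\cdot\nu)\nu_x\ \ext\mu-MZ+\int(D\psi\cdot Z)(Z\cdot\nu)\nu_x\ \ext\mu+O(\lambda|Z|^2).$$
The first two integrals are $O(\lambda^2)$ by Lemma \ref{lemma:mean}. The third has size at most $C|Z|(|\xi|+\lambda|Z|)$. By \eqref{E:M},
$$|MZ|\leq C(\lambda^2+\lambda|Z|^2)+C|Z||MZ|.$$
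For $|Z|<c_0$ the last term can be absorbed, and the lemma follows from \eqref{E:M}.
\end{proof}

\begin{lemma}\label{lemma:tube}
Let $V$ be $\lambda$-admissible, and suppose that $\Sigma\cap B_{10}\subset\{r\leq\beta\}$, where $0<\beta\leq\lambda$. Then:
\begin{enumerate}
\item[(i)] the distance from $V$ to the set of books in $\FL$ with axis $L_0$ tends to $0$ with $\delta$;
\item[(ii)] for each $|\eta|\leq8$ there is $Z_\eta=(\xi_\eta,\eta)\in\Sigma$ with $|\xi_\eta|\leq\beta$;
\item[(iii)] $\int_{B_7\cap\{r<t\}}|K^\top|^2\,\ext\mu\leq C(t\beta^2+t^2\lambda^2)$ for all $t\geq\beta$; in particular $\int_{B_7}|K^\top|^2\,\ext\mu\leq C\lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:gaps}, each point in $B_8$ of the axis of a nearby book is close to $\Sigma$, and hence to $L_0$. This gives (i), and a second application of Lemma \ref{lemma:gaps} gives (ii). Letting $\eta$ run through an orthonormal basis, we get $\int_{B_7}|\nu_y|^2\,\ext\mu\leq C\lambda^2$ from \eqref{E:tilt}.

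For (iii) we may assume $t\leq7$. Divide $B_7\cap\{r<t\}$ into at most $Ct^{1-n}$ pieces, each contained in a ball $B_{3t}(Z_\eta)$. On such a piece, \eqref{E:K} gives
$$|K^\top|\leq|(X-Z_\eta)\cdot\nu|+\beta+Ct|\nu_y|.$$
Square, integrate and sum over the pieces. By \eqref{E:radial} and \eqref{E:massbound}, the three terms contribute at most $Ct^3\lambda^2$, $Ct\beta^2$ and $Ct^2\lambda^2$ respectively.
\end{proof}

\begin{lemma}\label{lemma:improve}
There is $\sigma=\sigma(n,Q)\in(0,1)$ such that if $V$ is $\lambda$-admissible and
$$\Sigma\cap B_{10}\subset\{r\leq\sigma\lambda\},\qquad\be(0,7)-\be(0,1)\leq\sigma^2\lambda^2,$$
then $\be(0,1)\leq\lambda^2/4$.
\end{lemma}

\begin{proof}
We will choose $\tau\in(0,1)$, then $\sigma$, then $\delta<\tau$. Put $\beta=\sigma\lambda$. Use $|K^\top|\leq r$ on $\{r<\beta\}$, and Lemma \ref{lemma:tube}(iii) on each dyadic region $\{2^k\beta\leq r<2^{k+1}\beta\}$. If $\delta$ is small depending on $\sigma$, this gives
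$$\int_{B_7}\frac{|K^\top|^2}{r^2}\ \ext\mu\leq C\beta+C\lambda^2|\log\beta|\leq C\sigma\lambda.$$
By \eqref{E:mono} and the Cauchy--Schwarz inequality, we also have $\int_{B_7\setminus B_6}|X\cdot\nu|\,\ext\mu\leq C\sigma\lambda$.

By Lemmas \ref{lemma:tube} and \ref{lemma:sheets}, the values of $\theta$ on $\spt\,\mu\cap B_6\cap\{r>\tau\}$ lie in a union $I$ of $m$ closed arcs of length at most $C_\tau\lambda$. Apply Lemma \ref{lemma:twist} to this $I$, and Lemma \ref{lemma:tube}(iii) with $t=2\tau$. Together with Lemma \ref{lemma:mass}, these give
$$\be(0,1)\leq C\int_{B_6}|K^\top|^2\ \ext\mu\leq C\tau\lambda^2+C_\tau\sigma\lambda^2.$$
Choose $\tau$ so that $C\tau\leq1/8$, and then $\sigma$ so that $C_\tau\sigma\leq1/8$.
\end{proof}

\begin{theorem}\label{thm:decay}
There is $\alpha=\alpha(n,Q)\in(0,1)$ such that the following holds. Let $0<a<b<1$ and $\rho_0=(b-a)/1000$. Suppose that $V\in\S_Q(B_1)$ is sufficiently close to the cone $\BC$ of Theorem \ref{thm:A}, and put $T^2=\int_{B_b}|K^\top|^2\,\ext\mu$. Then each $Z=(\xi,\eta)\in\Sigma\cap B_a$ satisfies
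$$|\xi|\leq CT\qquad\text{and}\qquad\be(Z,\rho)\leq CT^2\rho^{2\alpha}\quad\text{for }0<\rho\leq\rho_0,$$
where $C=C(n,Q,a,b)$.
\end{theorem}

\begin{proof}
\textit{Step 1: One step of decay.} Suppose that $W$ and all its rescalings $W_{0,t}$, $t\leq1$, are $\lambda$-admissible. Let $L$ be the axis given by Lemma \ref{lemma:flat}. For $t\leq c_0/10$, the set $\Sigma_{W_{0,t}}\cap B_{10}$ lies within $C_1(\lambda t+\lambda^2/t)$ of $L$, where $C_1=C_1(n,Q)$.

Fix $t_0\leq c_0/10$ with $C_1t_0\leq\sigma/2$, fix an integer $k_0\geq\sigma^{-2}$, and put $t_k=7^{-k}t_0$. Make the final choice of $\delta$, so that also $C_1\delta/t_{k_0}\leq\sigma/2$. After rotating $L$ to $L_0$, the first hypothesis of Lemma \ref{lemma:improve} holds for $W_{0,t_k}$ for each $k=1,\dotsc,k_0$. The $k_0$ numbers $\be_W(0,7t_k)-\be_W(0,t_k)$ have sum at most $\lambda^2$, so the second hypothesis holds for some $k$. By monotonicity,
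\begin{equation}\label{E:step}
\be_W(0,30\kappa)\leq\lambda^2/4,\qquad\text{where }\kappa=t_{k_0}/30.
\end{equation}

\textit{Step 2: The initial scale.} Put $a_0=(a+b)/2$ and let $Z=(\xi,\eta)\in\Sigma\cap B_{a_0}$. By Lemma \ref{lemma:persist}, $\bd(V_{Z,\rho},\FL)<\delta$ for all $\rho\leq\rho_0$. The rotation field about $Z+L_0$ differs from $K$ by a constant vector of length $|\xi|$. So Lemma \ref{lemma:mass} gives
\begin{equation}\label{E:initial}
\be(Z,\rho_0)\leq C(T^2+|\xi|^2).
\end{equation}
For $\rho\leq\rho_0$, put $G=B_\rho(Z)\cap\{r>\rho/2\}$. By \eqref{E:K}, $|\xi\cdot\nu_x|\leq3|K^\top|+|(X-Z)\cdot\nu|$ on $G$. As $V\to\BC$ we have $\xi\to0$, uniformly in $Z$. So, if $V$ is close enough to $\BC$ depending on $\rho$, then \eqref{E:nonflat}, \eqref{E:radial} and \eqref{E:initial} give
$$|\xi|^2\leq C\rho^{-n}\int_G(\xi\cdot\nu_x)^2\ \ext\mu\leq C\rho^{-n}T^2+C\rho^2(T^2+|\xi|^2),$$
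with $C$ independent of $\rho$. Fixing $\rho$ small, we obtain $|\xi|\leq CT$, and hence $\be(Z,\rho_0)\leq C_2^2T^2$ with $C_2=C_2(n,Q,a,b)$.

\textit{Step 3: Iteration.} Since $T\to0$ as $V\to\BC$, we may take $\lambda\in(C_2T,\delta)$. Put $s_k=\kappa^k\rho_0/30$ and $a_{k+1}=a_k-10s_k$, so that $a_k>a$ for all $k$. We claim that
$$\be(Z,30s_k)\leq4^{-k}\lambda^2\qquad\text{for all }Z\in\Sigma\cap B_{a_k}.$$
For $k=0$ this is Step 2. If it holds for $k$, and $Z\in\Sigma\cap B_{a_{k+1}}$, then by monotonicity $V_{Z,\rho}$ is $2^{-k}\lambda$-admissible for every $\rho\leq s_k$. So \eqref{E:step} gives the claim for $k+1$. Now let $\lambda\downarrow C_2T$, and define $\alpha$ by $\kappa^\alpha=1/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

Let $V$ satisfy the hypotheses of Theorem \ref{thm:A}. By the compactness and constancy theorems, any limit in $B_1$ of such varifolds as $\epsilon\to0$ is a book $\sum_iq_i'|H_i|$. The mass hypotheses give $q_i'\geq q_i$ and $\sum_iq_i'\leq m+1$. A single half-hyperplane is not stationary, so $q_i'=q_i$ for all $i$. Thus $V$ is as close to $\BC$ in $B_1$ as we wish. The same argument shows that $V=\BC$ in $B_1$ if $E=0$, so we assume $E>0$.

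\begin{lemma}\label{lemma:graphs}
Let $0<a<b<1$ and $\CE=E+(\int_{B_b}|K^\top|^2\,\ext\mu)^{1/2}$. If $\epsilon=\epsilon(\BC,n,a,b)$ is small, then the conclusions of Theorem \ref{thm:A} hold with $B_a$ in place of $B_{1/2}$, with $\alpha=\alpha(n,Q)$, and with the estimate in \textnormal{(i)} replaced by
$$|\gamma|_{1,\alpha}+|u_i|_{1,\alpha;\overline\Omega_i}\leq C(n,Q,a,b)\,\CE.$$
\end{lemma}

\begin{proof}
Constants may now depend on $a$ and $b$. We work in a ball with radius strictly between $a$ and $b$, which we shrink finitely many times without comment. Note that $\CE\to0$ as $\epsilon\to0$. By Theorem \ref{thm:decay} and Lemma \ref{lemma:persist}, there is a fixed $\rho_1>0$ such that $V_{Z,\rho}$ is $C\CE\rho^\alpha$-admissible for all $Z\in\Sigma$ and $\rho\leq10\rho_1/c_0$. We may assume $\alpha\leq\alpha_1$.

\textit{Step 1: The set $\Sigma$.} For $Z\in\Sigma$ and $\rho\leq\rho_1$, Lemma \ref{lemma:flat} gives an axis $L_{Z,\rho}$ through $Z$ such that $\Sigma\cap B_{10\rho}(Z)$ lies within $C\CE\rho^{1+\alpha}$ of $L_{Z,\rho}$. Conversely, by Lemma \ref{lemma:tube}(ii), $L_{Z,\rho}\cap B_{8\rho}(Z)$ lies within $C\CE\rho^{1+\alpha}$ of $\Sigma$. So the directions of $L_{Z,\rho}$ and $L_{Z',\rho'}$ differ by at most $C\CE\rho^\alpha$ whenever $|Z-Z'|\leq\rho$ and $\rho/2\leq\rho'\leq\rho$. Since $\Sigma\subset\{r\leq C\CE\}$, the directions of $L_{Z,\rho_1}$ and $L_0$ differ by at most $C\CE$.

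Summing over dyadic scales, we see that $L_{Z,\rho}$ converges to an axis $L_Z$ as $\rho\to0$. The direction of $L_Z$ is within $C\CE$ of $L_0$, it is $\alpha$-H\"older in $Z$ with constant $C\CE$, and
\begin{equation}\label{E:axis}
\dist(Z',L_Z)\leq C\CE|Z'-Z|^{1+\alpha}\qquad\text{for }Z,Z'\in\Sigma.
\end{equation}
In particular, $\Sigma$ meets each slice $\{y=\eta\}$ at most once. It does so at least once by Lemma \ref{lemma:gaps}. Hence $\Sigma$ is the graph of a function $\gamma$ with $|\gamma|_{1,\alpha}\leq C\CE$, and $L_Z$ is its tangent at $Z$. Its intersection with $B_a$ is connected, because $\gamma$ is small in $C^1$. On $\Sigma$ we have $\Theta_V=m/2$, since $\be(Z,\rho)\to0$. This proves (iv).

\textit{Step 2: The sheets.} Use polar coordinates about $\Sigma$, namely $X=(\gamma(y)+s\bw(\vartheta),y)$. Fix $Z=(\gamma(\eta),\eta)$ and $\rho\leq\rho_1$, and let $K_Z$ be the rotation field about $L_Z$. By \eqref{E:axis}, we may apply Lemma \ref{lemma:tube} and then Lemma \ref{lemma:sheets} to $V_{Z,\rho}$, with the axis $L_Z-Z$. Thus in $B_{2\rho}(Z)\cap\{\dist(\cdot,L_Z)>\rho/2\}$, $V$ is a sum of $m$ Lipschitz graphs in the angle about $L_Z$, on which $|K_Z^\top|\leq C\CE\rho^\alpha|K_Z|$.

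After rescaling by $\rho$, our coordinates are $C^1$-close in this region to cylindrical coordinates about $L_Z$. So near the circle $\{s=\rho,\ y=\eta\}$ the sheets are also Lipschitz graphs $\{\vartheta=\vartheta_j(s,y)\}$. On this circle the coordinate vector $\del_s$ is parallel to $X-Z$, and the vectors $\del_{y^l}$ are parallel to $L_Z$. All of them are therefore orthogonal to $K_Z$. Hence $|\nu\cdot\del_s|+|\nu\cdot\del_{y^l}|\leq C\CE\rho^\alpha$ near the circle, which means that, almost everywhere,
\begin{equation}\label{E:angle}
|D\vartheta_j|\leq C\CE s^{\alpha-1}.
\end{equation}
For $s\geq\rho_1$ the same conclusions follow from Lemma \ref{lemma:sheets} in $B_b$, because $|\gamma|+|D\gamma|\leq C\CE$.

Locally, lift the angles to $\R$ and list all the lifts in non-decreasing order, so that $\vartheta_{j+m}=\vartheta_j+2\pi$. This preserves \eqref{E:angle}, and determines the list up to a shift of the index. The variables $(s,y)$ range over a half-ball, which is simply connected, so the local lists fit together to give global functions $\vartheta_j$. By \eqref{E:angle} these extend to $\{s=0\}$, with $\alpha$-H\"older seminorm at most $C\CE$.

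\textit{Step 3: The graphs.} Write $\bw_i=\bw(\theta_i^0)$. As $V$ is close to $\BC$, exactly $q_i$ of the $\vartheta_j$ are close to $\theta^0_i$. On the part of such a sheet where $s\geq a/2$, the distance to $\spt\|\BC\|$ is at least $c|\vartheta_j-\theta_i^0|-C\CE$. Together with the H\"older bound and the definition of $E$, this gives $|\vartheta_j-\theta_i^0|_{0,\alpha}\leq C\CE$.

In the coordinates $(t,y)$ on $\tilde H_i$, the projection of this sheet is given by $t=\gamma(y)\cdot\bw_i+s\cos(\vartheta_j-\theta_i^0)$. By \eqref{E:angle}, the map $(s,y)\mapsto(t,y)$ differs from the identity by a map with Lipschitz constant at most $C\CE$. Put $d=t-\gamma(y)\cdot\bw_i$, which is comparable to $s$. The sheet is then the graph over $\{d>0\}$, in the direction $\bn_i$, of
$$u_i^j=\gamma\cdot\bn_i+d\,g_j,\qquad\text{where }g_j=\tan(\vartheta_j-\theta^0_i).$$
This proves (ii) and (iii). As a function of $(t,y)$, $g_j$ satisfies $|g_j|_{0,\alpha}\leq C\CE$ and $|Dg_j|\leq C\CE d^{\alpha-1}$. So $Du_i^j$ differs by at most $C\CE d^\alpha$ from $D(\gamma\cdot\bn_i)+g_jDd$, which has $C^{0,\alpha}$ norm at most $C\CE$. It follows that $u_i$ is differentiable at each $z\in\Gamma_i$, and that
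\begin{equation}\label{E:boundary}
\sup|u_i|+\Lip(u_i)\leq C\CE,\qquad|Du_i(p)-Du_i(z)|\leq C\CE|p-z|^\alpha
\end{equation}
wherever $Du_i(p)$ exists. In particular, the tangent cone at each point of $\Sigma$ is unique.

\textit{Step 4: The norm.} Near each point of its support, $\bv(u_i)$ agrees with $V$. So it satisfies $(\S1)$ and $(\S3)$ in the cylinder over $\Omega_i$. It satisfies $(\S2)$ because its regular part carries the positive Jacobi field $|\nu_x\cdot\bn_i|$.

If $p\in\Omega_i$ has distance $d$ from $\Gamma_i$, then by (ii) and \eqref{E:boundary} all values of $u_i$ on $B_{cd}(p)$ lie within $C\CE d$ of one constant. So we may apply Theorem \ref{thm:flat} and Lemma \ref{lemma:pointwise} at a scale comparable to $d$. This shows that $u_i\in GC^{1,\alpha}(\Omega_i)$, that tangent cones off $\Sigma$ are unique, and that $[u_i]_{1,\alpha}\leq C\CE d^{-\alpha}$ on $B_{cd}(p)$, for a smaller $c$.

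Each of (H1)--(H3) concerns a set, either $S$ or $\{p,z\}$, of some diameter $\rho$. If this set has distance $d\geq2\sqrt\rho/c$ from $\Gamma_i$, we use the interior estimate just proved, together with $(\rho/d)^\alpha\leq\rho^{\alpha/2}$. Otherwise the set lies in a ball of radius $C\sqrt\rho$ centred on $\Gamma_i$. On that ball, by \eqref{E:boundary}, $u_i$ differs from a linear map by a function with Lipschitz constant at most $C\CE\rho^{\alpha/2}$. In both cases the required inequality holds with exponent $\alpha/2$ and constant $C\CE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
It remains to bound $\CE$ by $E$. Choose a smooth periodic $F$ which equals $\theta-\theta_i^0$ near each $\theta_i^0$, and whose modulus is at most the angular distance to $\{\theta_1^0,\dotsc,\theta_N^0\}$. Then $r|F(\theta)|\leq\pi\,\dist(X,\spt\|\BC\|)$. Let $\phi$ be a radial cut-off supported in $B_1$. The first equality in \eqref{E:twist}, with $\zeta=\phi^2r^2$, and Young's inequality give
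\begin{equation}\label{E:cacc}
\int\phi^2|K^\top|^2\ \ext\mu\leq C(\phi)E^2+C(\BC)\int_{\{F'\neq1\}}\phi^2|K^\top|^2\ \ext\mu.
\end{equation}
On $\{F'\neq1\}$ we have $|K^\top|\leq r\leq C(\BC)\,\dist(X,\spt\|\BC\|)$. So $\CE\leq C(\BC)E$ for $b=15/16$, and Lemma \ref{lemma:graphs} gives all the conclusions in $B_{7/8}$, with
\begin{equation}\label{E:first}
|\gamma|_{1,\alpha}+|u_i|_{1,\alpha}\leq C(\BC)E.
\end{equation}
We now improve the constant. By \eqref{E:K} and \eqref{E:first}, $|K^\top|\leq C(\BC)E$ pointwise in $B_{7/8}$. Also $\mu(B_{7/8}\cap\{F'\neq1\})\to0$ as $\epsilon\to0$. So if $\phi$ is supported in $B_{7/8}$ and $\epsilon$ is small, the last term in \eqref{E:cacc} is at most $E^2$. Lemma \ref{lemma:graphs} with $a=5/8$ and $b=3/4$ then gives
\begin{equation}\label{E:second}
|u_i|_{1,\alpha}\leq C(n,Q)E\qquad\text{in }B_{5/8}.
\end{equation}
Finally, by Lemma \ref{lemma:constant} below, $\sup|u_i|+\sup|Du_i|\leq C(n)E$ in $B_{5/8}$. So (H1)--(H3) also hold with exponent $0$ and constant $C(n)E$. Taking a weighted geometric mean with \eqref{E:second}, we obtain them with exponent $t\alpha$ and constant $C(n)^{1-t}C(n,Q)^tE$, for any $t\in(0,1)$. Choose $t=t(n,Q)$ so that $C(n,Q)^t\leq2$.
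\end{proof}

\appendix

\section{Independence of the Constant from $Q$}

Once \eqref{E:first} is known, the size of the Lipschitz constant can be read off from the linearised problem. The reflection argument below goes back to \cite{Sim93}. The monotonicity in Step 2 is a weak form of the frequency monotonicity in \cite{MW24}, and we prove it directly.

\begin{lemma}\label{lemma:constant}
If $\epsilon=\epsilon(\BC,n)$ is small, the functions in \eqref{E:first} satisfy $\sup|u_i|+\sup|Du_i|\leq C(n)E$ in $B_{5/8}$.
\end{lemma}

\begin{proof}
It suffices to prove the bound along a subsequence of any sequence $V_k$ with $0<E_k\to0$. Identify each $H_i$ with $H$. By \eqref{E:first}, after Lipschitz extension and passing to a subsequence, $u_{i,k}/E_k$ converges uniformly to a Lipschitz function $v_i$ on $H\cap B_{7/8}$. The map $v=(v_1,\dotsc,v_N)$ takes values in $\R^m$, and $\int|v|^2\leq1$. Let $\CZ_i$ be the set of subsequential limits of singular points of $u_{i,k}$. The components of $v_i$ agree on $\CZ_i$ and are harmonic off it.

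\textit{Step 1: Behaviour at the axis.} Let $\bar v$ be obtained from $v$ by replacing each component of each $v_i$ by the average of the components of that $v_i$. It is harmonic, since $\bv(u_{i,k})$ is stationary. List the normals $\bn_j$ with multiplicity, and let $P$ be the orthogonal projection of $\R^m$ onto $\{(\xi\cdot\bn_j)_j:\xi\in\R^2\}$. By conclusion (ii), $v=\bar v=P\bar v$ on $\del H$.

At a point of $\Sigma_{V_k}$ the unit conormals of the sheets sum to zero, and the $x$-component of the $j$th conormal is $\bw_j+(\del_tu_k^j)\bn_j+O(E_k^2)$. Using \eqref{E:boundary}, we find that $\bar v$ is $C^1$ up to $\del H$, with $P\del_r\bar v=0$ there. So $P\bar v$ extends harmonically by even reflection, and $\bar v-P\bar v$ by odd reflection. Moreover, $|v_i-\bar v_i|$ is subharmonic and vanishes on $\del H$. Therefore
\begin{equation}\label{E:linear}
|\bar v|+|D\bar v|\leq C(n)\quad\text{and}\quad|v_i-\bar v_i|\leq C(n)\,r\qquad\text{on }H\cap B_{13/16}.
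\end{equation}

\textit{Step 2: A monotone quantity.} For $z\in\CZ_i\cap H$, we claim that
$$I(\rho)=\rho^{-n-1}\int_{\del B_\rho(z)}|v_i-v_i(z)|^2$$
is non-decreasing as long as $B_\rho(z)\subset H\cap B_{7/8}$. Take singular points of $u=u_{i,k}$ converging to $z$, and translate the corresponding points of the graphs, which have density $Q=q_i$, to the origin. Let $\chi(\rho)$ be smooth, non-increasing, constant near $0$, and zero beyond some such radius. Monotonicity of the mass ratios gives $\int\chi(|X|)\,\ext\|\bv(u)\|\geq Q\int_{\R^n}\chi$. Expanding this, with $\rho$ the radial variable in $\R^n$, we get
$$\int\big(\chi|Du|^2+\rho^{-1}\chi'|u|^2\big)\geq-O(E_k^4).$$
Stationarity for the field $\chi(\rho)(x\cdot\bn_i)\bn_i$ gives $\int\chi|Du|^2=\frac12\int|u|^2\Delta\chi+O(E_k^4)$. Substitute this, divide by $E_k^2$ and let $k\to\infty$, to obtain $\int I\,(\rho^{n+1}\chi')'\,\ext\rho\geq0$. As $\rho^{n+1}\chi'$ is an arbitrary non-positive test function, the claim follows.

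\textit{Step 3: The Lipschitz bound for $v_i$.} Let $p\in(H\cap B_{3/4})\setminus\CZ_i$, and put $r=r(p)$ and $d=\min\{\dist(p,\CZ_i),r/100\}$. By \eqref{E:linear}, the oscillation of $v_i$ on $B_{3r/100}(p)$ is at most $C(n)r$. If $d=r/100$, the gradient estimate for harmonic functions gives $|Dv_i(p)|\leq C(n)$. Otherwise, let $z\in\CZ_i$ be nearest to $p$. The same estimate and Step 2 give
$$|Dv_i(p)|^2\leq C(n)\,d^{-n-2}\int_{B_{2d}(z)}|v_i-v_i(z)|^2\leq C(n)\,I(r/50)\leq C(n).$$
Since $Dv_i=D\bar v_i$ a.e.\ on $\CZ_i$, we conclude that $\sup|v_i|+\Lip(v_i)\leq C(n)$ on $H\cap B_{3/4}$.

\textit{Step 4: Return to $u=u_{i,k}$.} Fix a small $\rho>0$. Let $p\in B_{5/8}$ be a regular point of $u$, and let $e$ be a unit vector. We claim that for some $p'$ within $2\rho$ of $p$,
$$\left|D_eu(p)-\frac{u(p'+\rho e)-u(p')}{\rho}\right|\leq C(\BC)E_k\rho^\alpha.$$
Let $z\in\sing(u)\cup\overline\Gamma_i$ be nearest to $p$, and put $d=|p-z|/2$. If $d\geq\rho$, take $p'=p$ and use (H1). Otherwise, (H1) compares $D_eu(p)$ with the difference quotient between $p$ and $p+de$. Dilate these two points about $z$ by the factor $\rho/d$. If $z\in\Gamma_i$ they remain in the domain, because $p-z$ is then normal to the nearly flat $\Gamma_i$. They also remain in the domain if $\dist(z,\Gamma_i)>3\rho$. In these cases (H2) and the homogeneity of $\varphi_z$ show that the quotient changes by at most $C(\BC)E_k\rho^\alpha$, which proves the claim.

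In the remaining case $\dist(p,\Gamma_i)\leq5\rho$, and the claim follows directly from \eqref{E:boundary}, with $p'=p+2\rho(\bw_i,0)$.

Regular points are dense, and $Du$ is continuous off $\CC_u$. So uniform convergence and Step 3 give
$$\limsup_{k\to\infty}E_k^{-1}\sup_{B_{5/8}}\big(|u_{i,k}|+|Du_{i,k}|\big)\leq C(n)+C(\BC)\rho^\alpha.$$
Letting $\rho\downarrow0$ completes the proof.
\end{proof}

\end{document}
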